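\documentclass[10pt,reqno]{amsart}
\usepackage{fullpage,amsmath,amsthm,amssymb}

\newcommand{\calO}{\mathcal{O}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calK}{\mathcal{K}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\N}{\mathbf{N}}
\renewcommand{\P}{\mathbf{P}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\R}{\mathrm{R}}
\newcommand{\Spec}{\mathrm{Spec}}
\newcommand{\Kos}{\mathrm{Kos}}
\newcommand{\DR}{\mathrm{DR}}
\newcommand{\Fil}{\mathrm{Fil}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\Ann}{\mathrm{Ann}}
\newcommand{\crys}{\mathrm{crys}}
\newcommand{\fram}{\mathfrak{m}}
\newcommand{\frap}{\mathfrak{p}}
\newcommand{\fraq}{\mathfrak{q}}

\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{theorem}{Theorem}[section]
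\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\begin{document}

\title{Infinite torsion in crystalline cohomology, degree by degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a proper scheme with isolated singularities in characteristic $p$, we determine exactly the degrees in which crystalline cohomology, integral or modulo $p$, is infinitely generated. Each infinitely generated integral group has infinitely generated $p$-torsion. The answer depends only on the dimensions and embedding dimensions of the singular points, and on which of them are complete intersections. We also solve the local problem modulo $p$ for arbitrary singularities, and the global problem for arbitrary complete intersections in projective space.
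\end{abstract}

\maketitle

Let $k$ be an algebraically closed field of characteristic $p>0$, and let $W=W(k)$. The crystalline cohomology of a smooth proper $k$-scheme is finitely generated \cite{BO78}, but singular schemes behave differently. Berthelot and Ogus found a non-zero torsion class in $H^0_\crys$ of $k[x,y]/(x,y)^2$ \cite[(A.2)]{BO83}. Bhatt \cite{Bhatt} studied a proper local complete intersection (lci) $X$ with an isolated singular point of embedding dimension $N$. He proved that $H^N_\crys(X/k)$ and one lower group are infinite dimensional if the singularity lifts modulo $p^2$ together with Frobenius, as toric singularities do, or if it is a cone of low degree prime to $p$. Over $W$ this gives an alternative: one of $H^N_\crys(X/W)/p$ and $H^{N+1}_\crys(X/W)[p]$ is infinite dimensional.

Zdanowicz \cite{Zdanowicz} applied Bhatt's criterion to canonical surface singularities. In higher dimensions the lifting hypothesis almost never holds: by Kawakami and Takamatsu \cite{KT}, the only isolated lci singularity of dimension at least three that satisfies it is the ordinary double point of a threefold.

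In this note we allow every isolated singularity, and we decide the finiteness of every cohomology group. For a point $x$ of a $k$-scheme $X$, put
\[ d_x=\dim\calO_{X,x},\qquad N_x=\dim_{\kappa(x)}\big(\Omega^1_{X/k}\otimes\kappa(x)\big). \]
If $x$ is closed, then $N_x$ is its embedding dimension.

\begin{maintheorem}\label{thm:A}
Let $X$ be a proper $k$-scheme with finitely many singular points, and let $i\geq0$.
\begin{enumerate}
\item $H^i_\crys(X/k)$ is infinite dimensional if and only if some singular point $x$ satisfies
\[ x\text{ is lci and }d_x\leq i\leq N_x,\qquad\text{or}\qquad x\text{ is not lci and }i\leq N_x. \]
\item $H^i_\crys(X/W)$ is infinitely generated if and only if some singular point $x$ satisfies
\[ x\text{ is lci and }d_x< i\leq N_x,\qquad\text{or}\qquad x\text{ is not lci and }i\leq N_x. \]
In that case $H^i_\crys(X/W)[p]$ is infinite dimensional.
\end{enumerate}
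\end{maintheorem}

The Berthelot--Ogus example is therefore typical: for $X$ as above, $H^0_\crys(X/W)$ is finitely generated exactly when $X$ is lci. The ``if'' assertions need only one isolated singular point, whatever the rest of $X$ looks like; see Proposition \ref{prop:infinite}.

The local problem modulo $p$ can be solved with no assumption on the singularities. Let $\calH^i$ be the Zariski sheaf associated to $U\mapsto H^i_\crys(U/k)$, with $\calO_X$ acting through $p$-th powers.

\begin{maintheorem}\label{thm:B}
Let $x$ be a singular point, closed or not, of a finite type $k$-scheme. If $x$ is not lci, put $c_x=0$. Otherwise let $c_x$ be the codimension of the singular locus in $\Spec(\calO_{X,x})$. Then $\calH^i_x$ is infinitely generated over $\calO_{X,x}$ if and only if $c_x\leq i\leq N_x$.
\end{maintheorem}

Thus $\calH^0_x$ is finitely generated exactly when $\calO_{X,x}$ is a reduced complete intersection, and $\calH^1_x$ exactly when it is a normal one. In particular, the second half of \cite[Question 3.15]{Bhatt} has a negative answer. For non-isolated singularities, passing from local to global requires some hypothesis (Remark \ref{rmk:ribbon}). We obtain the exact ranges in the following case.

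\begin{maintheorem}\label{thm:C}
Let $X\subset\P^n_k$ be a singular complete intersection of dimension $d$. Let $\delta$ be the maximum of $\dim\overline{\{x\}}+N_x$ over all singular points $x\in X$, closed or not. Then $H^i_\crys(X/k)$ is infinite dimensional exactly for $d\leq i\leq\delta$. The group $H^i_\crys(X/W)$ has infinite dimensional $p$-torsion for $d<i\leq\delta$, and is finitely generated for all other $i$.
\end{maintheorem}

Bhatt works with the conjugate filtration on derived de Rham cohomology. We work directly with divided power envelopes, which remain available outside the lci case. The de Rham complex of an envelope is the Koszul complex of the operators $\nabla_j$, and we replace these operators by high powers. Cocycles in the new complex can be written down. On the other hand, the new complex is built from copies of the old one by extensions that split up to isogeny, so both infiniteness and torsion pass back to crystalline cohomology. The low degrees in the non-lci case come from explicit torsion elements in the envelope.

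Two ideas are borrowed. The Mayer--Vietoris localisation at a singular point follows \cite[Proposition 3.1]{Bhatt}. The finiteness of $H^d_\crys(X/W)$ and Theorem \ref{thm:C} use a divided power form of Dwork's twisted de Rham complex; see \cite{AS,DMSS} for this complex in characteristic zero, and \cite{OV} for twisted de Rham complexes modulo $p$.

\subsection*{Organisation of this note}
We recall how crystalline cohomology is computed in \S\ref{sec:review}. The passage from $\nabla_j$ to its powers is studied in \S\ref{sec:connections}. In \S\ref{sec:local} we construct the required elements of divided power envelopes and prove Theorem \ref{thm:B}. Theorems \ref{thm:A} and \ref{thm:C} are proved in \S\ref{ss:isolated} and \S\ref{ss:ci}, and \S\ref{ss:examples} contains examples and a question.

\subsection*{Notation}
All $k$-schemes are separated and of finite type. We write $W_m=W/p^m$ and $\R\Gamma_\crys(X/W)=\R\lim_m\R\Gamma_\crys(X/W_m)$. If $u$ is the projection from the crystalline to the Zariski topos, we put $K=\R u_*\calO_{X/k}$ and $\calK=\R\lim_m\R u_*\calO_{X/W_m}$. Divided powers are written $\gamma_n$, and $\gamma_\alpha(f)=\prod_i\gamma_{\alpha_i}(f_i)$ for a multi-index $\alpha$. The letters $q$ and $Q$ denote powers of $p$ greater than $1$. We use the derived Nakayama lemma in this form: if $C$ is a derived $p$-complete $W$-complex and $H^i(C\otimes^L_Wk)$ is zero (resp.\ finite dimensional), then $H^i(C)$ is zero (resp.\ finitely generated).

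\section{Review of crystalline complexes}\label{sec:review}

\subsection{Divided power envelopes}
Let $P$ be a smooth $W$-algebra with \'etale coordinates $z_1,\dots,z_N$ and dual derivations $\partial_j$. Put $P_0=P/p$. Let $U=\Spec(P_0/I)$, and let $f_1,\dots,f_\mu\in P$ lift generators of $I$. Let $D$ be the divided power envelope of $(p,f)$, compatible with the divided powers on $(p)$. Write $D_0=D/p$, and let $\widehat D$ be the $p$-adic completion of $D$. The following facts are standard; see \cite[Crystalline Cohomology, \S2]{Stacks}, \cite[\S\S3, 7]{BO78} and \cite{BdJ}.
\begin{enumerate}
\item[(D1)] $D$ is the quotient of $P\langle y_1,\dots,y_\mu\rangle$ by the elements $y_i-f_i$ and $\gamma_n(\sum a_iy_i-pb)$, where $n\geq1$ and $\sum a_if_i=pb$ in $P$. Its formation commutes with localisation. We have $D[1/p]=P[1/p]$ and $I^{[p]}D_0=0$.
\item[(D2)] Let $S_i=\partial/\partial y_i$, which lowers the $i$-th index of $\gamma_\alpha(y)$ by one. The operators $\nabla_j=\partial_j+\sum_i(\partial_jf_i)S_i$ define an integrable connection on $P\langle y\rangle$ and on $D$. The de Rham complexes of $D/p^m$ and $\widehat D$ compute $\R\Gamma_\crys(U/W_m)$ and $\R\Gamma_\crys(U/W)$.
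\item[(D3)] Suppose that $f$ is Koszul-regular in $P_0$. Then $y-f$ is Koszul-regular on $P_0\langle y\rangle$, which is free over $P_0[y]/(y_1^p,\dots,y_\mu^p)$. Hence $D=P\langle y\rangle/(y-f)$ is $p$-torsion-free, and $D_0$ is free over $P_0/I^{[p]}$ on the elements $\gamma_{p\alpha}(f)$.
\end{enumerate}
So $\calK\otimes^L_WW_m=\R u_*\calO_{X/W_m}$ on the lci locus of a $k$-scheme $X$. The cohomology sheaves $\calH^i$ of $K$ are quasi-coherent, and they are coherent on the smooth locus by the Cartier isomorphism.

We also need the usual formula for $p$-curvature (compare \cite[\S7]{Katz}). Let $\nabla$ be an integrable connection on a $P_0$-module, let $T_i$ be commuting horizontal $P_0$-linear endomorphisms, and let $g_i\in P_0$. Jacobson's formula and the relation $\partial_j^p=0$ give
\begin{equation}\label{eq:pcurv}
\Big(\nabla_j+\sum_i(\partial_jg_i)T_i\Big)^q=\nabla_j^q+\sum_i(\partial_jg_i)^qT_i^q.
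\end{equation}
In particular $\nabla_j^q=\sum_i(\partial_jf_i)^qS_i^q$ on $P_0\langle y\rangle$. Let $D_{\leq n}\subset D$ be the $P$-span of the $\gamma_\alpha(f)$ with $|\alpha|\leq n$. It is stable under the connection, and
\begin{equation}\label{eq:nilp}
\nabla_j^qD_{\leq n}\subset pD_{\leq n}\qquad\text{for }q>n.
\end{equation}

\begin{construction}\label{cons:chart}
A \emph{chart} at $x\in X$ is a presentation as above of an affine neighbourhood $U$ of $x$, with $N=N_x$, such that the $f_i$ generate $I$ minimally at the prime $\frap\subset P$ of $x$. To find one, embed a neighbourhood of $x$ in affine space, choose a maximal set of its equations with independent differentials at $x$, and lift these equations to $W$ to define $P$ near $x$.

In a chart we have $\partial_jf_i\in\frap$ for all $i,j$. The point $x$ is singular if and only if $\mu\geq1$, and it is lci if and only if $\mu=\mathrm{ht}(I_\frap)$. If $x$ is closed, we arrange that $\frap=(p,z_1,\dots,z_N)$.
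\end{construction}

\subsection{The twisted de Rham complex}
Let $Y$ be a smooth $W$-scheme, and let $f_1,\dots,f_r$ be sections of line bundles $L_1,\dots,L_r$ that cut out a subscheme $X\subset Y_k$ of codimension $r$. Let $V=\Spec_Y\mathrm{Sym}(\bigoplus L_i)$, with zero section $Y$. The $f_i$ define a function $w$ on $V$, equal to $\sum t_if_i$ in local fibre coordinates $t_i$. Put $\calG=(\Omega^\bullet_{V/W},\,d+dw\wedge)$.

\begin{lemma}\label{lem:dwork}
There are isomorphisms $\R u_*\calO_{X/W_m}\simeq\R\underline\Gamma_Y(\calG/p^m)[2r]$, compatible as $m$ varies.
\end{lemma}
\begin{proof}
The terms of $\calG/p^m$ have local cohomology along $Y$ only in degree $r$. Locally, identify $\calH^r_Y(\calO_V)$ with $\calO_Y\langle y\rangle$ by $t^{-\alpha-1}\mapsto\gamma_\alpha(y)$. Then $t_i$ becomes $S_i$ and $\partial/\partial t_i$ becomes $-y_i$. So $\calH^r_Y(\calG/p^m)$, formed term by term, is the Koszul cochain complex of the operators $f_i-y_i$ and $\nabla_j$. By (D3) it is quasi-isomorphic to the de Rham complex of $D/p^m$ shifted by $[-r]$.

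The quasi-isomorphism kills forms involving fewer than $r$ of the $dt_i$. For a form $\eta$ on $Y$, it sends
\[ t^{-\alpha}\,\frac{dt_1}{t_1}\wedge\dots\wedge\frac{dt_r}{t_r}\wedge\eta\longmapsto\gamma_\alpha(f)\,\eta. \]
This rule is unchanged when $(t_i,f_i)$ is replaced by $(u_it_i,u_i^{-1}f_i)$ for units $u_i$, so the local maps glue.
\end{proof}

\begin{lemma}\label{lem:bernstein}
Let $w\in W[z_1,\dots,z_n]$, and let $\widehat E$ be the $p$-adic completion of $E=H^n_{(z)}(W[z])=\bigoplus_\beta Wz^{-\beta-1}$. The common kernel of the operators $\partial_j+\partial_jw$ on $\widehat E$ is finitely generated over $W$.
\end{lemma}
\begin{proof}
The residue pairing embeds this kernel in $\mathrm{Hom}_W(B,W)$, where $B=W[z]/\sum_j(\partial_j-\partial_jw)W[z]$. Now $B[1/p]$ is the top de Rham cohomology of the holonomic module $W[1/p][z]e^{-w}$ over the Weyl algebra. By Bernstein's theorem, such a module has finite dimensional de Rham cohomology \cite[Chapter 1, \S6]{Bjork}. A homomorphism $B\to W$ is therefore determined by its values on a fixed finite set.
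\end{proof}

\section{Some facts about connections}\label{sec:connections}

In this section, $R$ is a smooth $W$-algebra with \'etale coordinates $z_1,\dots,z_N$, or its localisation at a prime containing $p$. Modules with integrable connection are modules over $\calD=R[\nabla_1,\dots,\nabla_N]$. For a bounded complex $M$ of $\calD$-modules and positive integers $\bq=(q_1,\dots,q_N)$, let $\Kos_\bq(M)$ be the total complex of
\[ \wedge^\bullet(e_1,\dots,e_N)\otimes M,\qquad\text{with differential }\sum_je_j\nabla_j^{q_j}. \]
For $\bq=(1,\dots,1)$ this is the de Rham complex $\DR(M)$. Multiplication by each $e_l$ acts on $H^*(\Kos_\bq(M))$.

Let $R^{(m)}$ be the kernel of $d$ on $R/p^m$. It is central in $\calD/p^m$ and contains all $p^m$-th powers. Hence $R/p^m$ is finite over it, it is noetherian, and the maps $R^{(m+1)}\to R^{(m)}$ are finite. The cohomology groups modulo $p^n$ in this section, and the maps between them, will be regarded over $R^{(m)}$ for $m\gg n$.

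\begin{definition}\label{def:small}
Fix one of the following classes of modules, and call its members \emph{small}:
\begin{enumerate}
\item the zero modules;
\item the finitely generated modules;
\item the modules having a finite filtration in which each quotient is finitely generated or artinian.
\end{enumerate}
Each class is closed under subquotients and extensions. A complex $C$ with $p$-torsion-free terms is \emph{$j$-liftable} if $H^j(C/p^m)\to H^j(C/p^n)$ has small cokernel for all $m\geq n$. Equivalently, all Bockstein maps $H^j(C/p^a)\to H^{j+1}(C/p^b)$ have small image.
\end{definition}

\begin{lemma}\label{lem:devissage}
There is a quasi-isomorphism from $\Kos_\bq(M)$ to a complex $C$ with a finite, termwise split filtration $0=C_0\subset C_1\subset\cdots\subset C$ such that:
\begin{enumerate}
\item each $C_b/C_{b-1}$ is $\DR(M)$;
\item each projection $\pi\colon C_b\to\DR(M)$ admits a chain map $s\colon\DR(M)\to C_b$ with $\pi s$ a power of $p$.
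\end{enumerate}
All these maps are given by matrices over $\calD$ that do not depend on $M$.
\end{lemma}
\begin{proof}
Let $B\subset W\langle t_1,\dots,t_N\rangle$ be spanned by the $\gamma_\alpha(t)$ with $\alpha_j<q_j$ for all $j$. Give $M\otimes_WB$ the connection $\nabla_j-\partial/\partial t_j$, and put $C=\DR(M\otimes_WB)$. If $N=1$, the maps
\[ m\mapsto\sum_{a<q_1}(\nabla^am)\gamma_a(t),\qquad e_1m\mapsto e_1m\,\gamma_{q_1-1}(t) \]
embed $\Kos_\bq(M)$ in $C$. The cokernel is acyclic, since its de Rham differential is triangular with $-1$ on the diagonal. For general $N$, apply this one variable at a time.

Filter $B$ by adding the monomials $\gamma_\alpha(t)$ one by one, in order of increasing degree. This gives (1). The map $m\mapsto m(z+t)^\alpha$ is horizontal and has leading term $\alpha!\,m\gamma_\alpha(t)$. After scaling by a unit it gives (2).
\end{proof}

\begin{corollary}\label{cor:devissage}
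Let $M$ be killed by $p$. If $H^j(\DR(M))$ is small, then so is $H^j(\Kos_\bq(M))$. If $H^a(\Kos_\bq(M))$ is small for all $a\leq j$, then so is $H^a(\DR(M))$ for all $a\leq j$.
\end{corollary}
\begin{proof}
The first claim follows from the filtration. The second follows by induction on $a$ from the exact sequence $H^{a-1}(C/C_1)\to H^a(C_1)\to H^a(C)$.
\end{proof}

The next statement is our source of both infiniteness and torsion.

\begin{proposition}\label{prop:criterion}
Let $M_0$ be a bounded complex of $\calD/p$-modules. Suppose that, for some $\bq$ and $h$, the image of
\begin{equation}\label{eq:product}
e_{h+1}\cdots e_N\colon H^h(\Kos_\bq(M_0))\longrightarrow H^N(\Kos_\bq(M_0))
\end{equation}
is not small. Then:
\begin{enumerate}
\item $H^j(\DR(M_0))$ is not small for any $h\leq j\leq N$.
\item If $M_0=M/p$ for a bounded complex $M$ of $p$-torsion-free $\calD$-modules, then $\DR(M)$ is not $j$-liftable for any $h\leq j<N$.
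\end{enumerate}
\end{proposition}
\begin{proof}
The map \eqref{eq:product} factors through $H^j$, so (1) follows from Corollary \ref{cor:devissage}. For (2), assume that $\DR(M)$ is $j$-liftable.

We first show that $\Kos_\bq(M)$ is $j$-liftable. By Lemma \ref{lem:devissage} and induction, it suffices to treat an extension $0\to C'\to C\xrightarrow{\pi}C''\to0$ with $C'$ and $C''$ both $j$-liftable and with $\pi s=p^a$. Let $\omega''\in C''$ be a cocycle modulo $p^{m+a}$, and lift it to $\omega\in C$. Then $\omega'=p^a\omega-s(\omega'')$ lies in $C'$, and $d\omega'\equiv p^ad\omega$ modulo $p^{m+a}$. Thus the image of the composite
\[ H^j(C''/p^{m+a})\to H^j(C''/p^m)\to H^{j+1}(C'/p^m) \]
lies in the image of the Bockstein map from $H^j(C'/p^a)$, and so is small. Since $C''$ is $j$-liftable, it follows that $H^j(C/p^m)\to H^j(C''/p^n)$ has small cokernel for $n\leq m$. The kernel of $H^j(C/p^n)\to H^j(C''/p^n)$ comes from $H^j(C'/p^n)$, and $C'$ is $j$-liftable. Hence $C$ is $j$-liftable.

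Now put $C=\Kos_\bq(M)$ and fix $l$. Expand the identity $\mathrm{ad}(\nabla_l)^{2q_l-1}(z_l^{2q_l-1})=(2q_l-1)!$. Every term has at least $q_l$ factors $\nabla_l$ on its left or on its right, so
\[ (2q_l-1)!=\nabla_l^{q_l}\theta_0-\theta_1\nabla_l^{q_l} \]
for polynomials $\theta_0,\theta_1$ in $z_l$ and $\nabla_l$. Define $\Theta\colon C\to C$ on $e_J\otimes M$ to be $\theta_0$ if $l\notin J$ and $\theta_1$ if $l\in J$. Then $d\Theta-\Theta d=(2q_l-1)!\,e_l$.

Let $p^a$ be the exact power of $p$ dividing $(2q_l-1)!$. If $\omega\in C^j$ is a cocycle modulo $p^{a+1}$, then $\Theta\omega$ is a cocycle modulo $p^a$, and its Bockstein in $H^{j+1}(C/p)$ is a unit multiple of $e_l\omega$. As $C$ is $j$-liftable, the map $e_l\colon H^j(C/p)\to H^{j+1}(C/p)$ therefore has small image. This holds for every $l$, contradicting the hypothesis.
\end{proof}

We verify the hypothesis of Proposition \ref{prop:criterion} by writing down cocycles.

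\begin{lemma}\label{lem:cocycles}
Let $R$ be local, and let $g\in R$ have all its partial derivatives in the maximal ideal. Let $M\neq0$ be a $\calD/p$-module with an $R$-linear endomorphism $T$. Assume that $\nabla_j^q=(\partial_jg)^qT^q$ on $M$ for all $j$ and all large $q$, and that this remains true after any linear change of coordinates. Put $h=\dim R/\Ann(M)$. After a linear change of coordinates, the map \eqref{eq:product} for $M$ is surjective for some $\bq$ whose entries are arbitrarily large powers of $p$.
\end{lemma}
\begin{proof}
Work in $R/\Ann(M)$. Since $k$ is infinite, we can choose linear coordinates successively so that $\partial_lg$ avoids each minimal prime of $(\partial_1g,\dots,\partial_{l-1}g)$ that does not contain all the partials. A prime containing $\partial_1g,\dots,\partial_hg$ but not all the partials would then have height at least $h$. It would thus be the maximal ideal, which is absurd. So, given a large $q$, there are $Q\geq q$ and elements $b_{jl}$ with
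\[ (\partial_jg)^Q=\sum_{l\leq h}b_{jl}(\partial_lg)^q\qquad(j>h). \]
Take $q_j=q$ for $j\leq h$ and $q_j=Q$ for $j>h$. The differential of $\Kos_\bq(M)$ is then $\sum_{l\leq h}(\partial_lg)^qT^qe'_l$, where $e'_l=e_l+\sum_{j>h}b_{jl}T^{Q-q}e_j$. For each $m\in M$, the element $e'_1\cdots e'_hm$ is a cocycle. Its product with $e_{h+1}\cdots e_N$ is $\pm e_1\cdots e_Nm$.
\end{proof}

\section{Some facts about singular points}\label{sec:local}

Fix a chart at a singular point $x$, and put $\overline D_\ell=(D_0)_\frap/\frap^\ell(D_0)_\frap$. Call an element of $D$ or of $(D_0)_\frap$ \emph{visible} if its image in some $\overline D_\ell$ is non-zero. We first show that one visible element produces infinitely many cohomology classes.

\begin{lemma}\label{lem:boxes}
Let $\sigma\in\overline D_\ell$ be non-zero. For all large $q$, the elements $\sigma\gamma_{q\alpha}(f)$, $\alpha\in\N^\mu$, are non-zero, and the sum of the $P_\frap$-modules that they generate is direct.
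\end{lemma}
\begin{proof}
Let $B\subset((P_0)_\frap/\frap^\ell)\langle y\rangle$ be spanned by the $\gamma_\beta(y)$ with all $\beta_i<q$. By Lucas's theorem on binomial coefficients, $B$ is a subring, and the whole ring is free over $B$ on the $\gamma_{q\alpha}(y)$. By minimality, every relation $\sum a_if_i=0$ in $(P_0)_\frap$ has all $a_i\in\frap$. So $\gamma_n(\sum a_iy_i)$ vanishes modulo $\frap^\ell$ for $n\geq\ell$. If $q\geq\ell$, all the relations in (D1) therefore lie in $B$. Thus $\overline D_\ell$ is free on the $\gamma_{q\alpha}(f)$ over the image of $B$, and this image contains $\sigma$ for large $q$.
\end{proof}

By \eqref{eq:pcurv} we have $\nabla_j^qD_0\subset\frap^qD_0$. If the $q_j$ are powers of $p$ exceeding $\ell$, there is hence a natural map $H^N(\Kos_\bq(D_0))_\frap\to\overline D_\ell$.

\begin{proposition}\label{prop:visible}
Let $\sigma\in(D_0)_\frap$ be visible, and let $h$ be the dimension of its support in $\Spec(\calO_{X,x})$. After a linear change of coordinates, there are $\ell$ and $\bq$ such that the composite
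\[ H^h(\Kos_\bq(D_0))_\frap\xrightarrow{\ e_{h+1}\cdots e_N\ }H^N(\Kos_\bq(D_0))_\frap\longrightarrow\overline D_\ell \]
has infinitely generated image. In particular, $\calH^i_x$ is infinitely generated for $h\leq i\leq N_x$.
\end{proposition}
\begin{proof}
Let $G=\calD\sigma\subset(D_0)_\frap$. It is killed by $\Ann(\sigma)^{[p]}$, and by $\nabla_j^q$ for large $q$ by \eqref{eq:nilp}. Let $G\langle y\rangle=\bigoplus_nG\gamma_n(y)$, with the connection $\nabla_j+(\partial_jf_1)\partial/\partial y$. The map
\[ G\langle y\rangle\to(D_0)_\frap,\qquad m\gamma_n(y)\mapsto m\gamma_n(f_1), \]
is horizontal. By \eqref{eq:pcurv}, Lemma \ref{lem:cocycles} applies to $G\langle y\rangle$ with $g=f_1$ and $T=\partial/\partial y$. So the image in question contains every $\sigma\gamma_n(f_1)$. It is infinitely generated by Lemma \ref{lem:boxes}, once $\sigma\neq0$ in $\overline D_\ell$. The last claim follows from Proposition \ref{prop:criterion} (1), with ``small'' meaning finitely generated.
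\end{proof}

The element $1$ is always visible, and gives $h=d_x$. Outside the lci case there are visible elements with smaller support.

\begin{lemma}\label{lem:nonlci}
If $x$ is not lci, there is a visible $\sigma\in(D_0)_\frap$ whose support consists of non-lci points.
\end{lemma}
\begin{proof}
Localise at $\frap$. Choose a minimal prime $\fraq$ of $I$ of height $r<\mu$, and an element $g\notin\fraq$ with $g\fraq^n\subset I$ for some $n$. The element $g^p$ is non-zero in the quotient $P_0/I$ of $D_0$, so it is visible by Krull's intersection theorem. Its support in $D_0$ lies in $V(\fraq)$, because $I^{[p]}D_0=0$. By Lemma \ref{lem:boxes}, for large $q$ and $Q\geq\mu q$ the element
\[ \sigma=g^p\tau,\qquad\text{where }\tau=\prod_{i=1}^\mu\gamma_{Q-q}(f_i), \]
is visible.

Suppose that $I$ is generated at some prime by $\mu-1$ elements $g_1,\dots,g_{\mu-1}$. There $\tau$ is a linear combination of products of factors $\gamma_b(g_j)$ with $b<Q$. Each product has total degree $\mu(Q-q)>(\mu-1)(Q-1)$, so it has degree at least $Q$ in some $g_j$. Multiplying the factors that involve this $g_j$ produces a multinomial coefficient divisible by $p$. Hence $\tau=0$ at that prime. So at each point of the support of $\sigma$, the ideal $I$ needs $\mu$ generators but has height at most $r$.
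\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
By (D2), $\calH^i_x=0$ for $i>N_x$.

Suppose that $x$ is not lci. We use induction on $d_x$. Take $\sigma$ from Lemma \ref{lem:nonlci}, with support of dimension $h$. Proposition \ref{prop:visible} handles $h\leq i\leq N_x$. If $h>0$, let $\eta$ be the generic point of an $h$-dimensional component of the support. It is not lci, it has $d_\eta<d_x$, and $N_\eta\geq\mathrm{trdeg}_k\,\kappa(\eta)\geq h$. By induction $\calH^i_\eta$ is infinitely generated for $0\leq i\leq h$, and hence so is $\calH^i_x$.

Suppose that $x$ is lci. Choose a singular generisation $\eta$ of $x$ with $d_\eta=c_x$. Proposition \ref{prop:visible} for $\sigma=1$, applied at $x$ and at $\eta$, handles the ranges $[d_x,N_x]$ and $[c_x,N_\eta]$. Since $X$ is equidimensional near $x$, we have $N_\eta\geq d_x$. So these ranges cover $[c_x,N_x]$.

It remains to prove finiteness for $i<c_x$. Take $\bq=(p,\dots,p)$. By (D3) and \eqref{eq:pcurv}, we have $\Kos_\bq(D_0)_\frap=\bigoplus_nC^{(n)}$, where $C^{(n)}$ is the finite free complex over the Cohen--Macaulay ring $(P_0/I^{[p]})_\frap$ with basis $e_J\gamma_{p\alpha}(f)$, $|J|+|\alpha|=n$. The differential is $\sum_ie'_iS_i^p$, where $e'_i=\sum_j(\partial_jf_i)^pe_j$. At a smooth point the $e'_i$ are part of a basis, so the cohomology there has $\alpha=0$. Thus for $n>N$, the cohomology of $C^{(n)}$ is supported on the singular locus.

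Let $H^i$ be the lowest non-zero cohomology group of such a $C^{(n)}$, and let $\xi$ be one of its associated points. The local cohomology of $C^{(n)}_\xi$ is then non-zero in degree $i$. The terms of $C^{(n)}_\xi$ have depth $d_\xi$ and lie in non-negative degrees, so $i\geq d_\xi\geq c_x$. Hence $H^i(\Kos_\bq(D_0))_\frap$ is finitely generated for $i<c_x$, and Corollary \ref{cor:devissage} finishes the proof.
\end{proof}

Over $W$ we need a visible element that is killed by a power of $p$. In the terminology of \cite[Definition 4.3]{Lau}, the next lemma shows in particular that an isolated non-lci singularity is never PD torsion free.

\begin{lemma}\label{lem:torsion}
Let $x$ be an isolated singular point that is not lci. In a suitable chart, $D$ contains a visible element that is killed by a power of $p$.
\end{lemma}
\begin{proof}
Suppose first that $d_x=0$, so that $\mu>N$. We may take $P$ to be a localisation of $W[z]$, and the $f_i$ to be polynomials. Let $\Lambda\subset D$ be the $W$-span of the $\gamma_{p\alpha}(f)$ with all $\alpha_i<n$. Its image in $\overline D_1=k\langle y\rangle/(y_1,\dots,y_\mu)$ has dimension $n^\mu$. Its image in $D[1/p]=P[1/p]$ consists of polynomials of degree $O(n)$, so it is free of rank $O(n^N)$. For large $n$, some torsion element of $\Lambda$ is therefore visible.

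Now suppose that $d_x>0$. We proceed in four steps.

\emph{Step 1: a test for visibility.} Choose a minimal prime $\fraq$ of $I$, contained in $\frap P_0$, of height $r=N-d_x<\mu$. Then $X$ is smooth at $\fraq$. Let $O$ be a discrete valuation ring that dominates $(P_0/\fraq)_\frap$ and has the same fraction field. Let $\varpi$ be a uniformiser. The module $I\otimes_{P_0}O$ has rank $r$ and is minimally generated by the $f_i$. Renumber these so that $f_1,\dots,f_r$ give a basis of its torsion-free quotient, and write $f_0=f_\mu$. Projecting to that quotient, and taking the coefficient of $f_0$ modulo $\varpi$, gives a $P_0$-linear map
\[ \lambda\colon I\to F=(O/\varpi)\epsilon_0\oplus O\epsilon_1\oplus\dots\oplus O\epsilon_r. \]
It satisfies $\lambda(f_i)=\epsilon_i$ for $1\leq i\leq r$, and $\lambda(f_0)\in\epsilon_0+\sum_{i\geq1}O\epsilon_i$.

Let $\Gamma_O(F)$ be the divided power algebra of $F$. By (D1) there is a ring homomorphism
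\[ \rho\colon(D_0)_\frap\to\Gamma_O(F)/(\epsilon_0,\dots,\epsilon_r),\qquad\gamma_n(f_i)\mapsto\gamma_n(\lambda(f_i)), \]
where we divide by the ordinary ideal generated by the $\epsilon_i$. The target is multigraded. Its piece of degree $(pq,pq-p,\dots,pq-p)$ is unaffected by the quotient, because each entry of the degree is divisible by $p$. This piece is therefore
\[ \Gamma_O^{pq}(O/\varpi)=O\big/\big(\tbinom{pq}{j}\varpi^j:1\leq j\leq pq\big)=O/\varpi^{pq}. \]
The corresponding component $\rho_q\colon(D_0)_\frap\to O/\varpi^{pq}$ of $\rho$ factors through $\overline D_{pq}$. It suffices to find a torsion element that some $\rho_q$ does not kill.

\emph{Step 2: a relation.} Since $f_1,\dots,f_r$ generate $I_\fraq$, there is a relation $\sum_{i=0}^ra_if_i=pb$ in $P$ with $a_0$ non-zero in $O$. Let $\mathfrak a=(p,f)\subset P$. We claim that there are elements $v_i\in\gamma_p(f_i)+pP$ such that
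\begin{equation}\label{eq:relation}
\sum_{i=0}^ra_i^pv_i=c\quad\text{in }D,\qquad\text{for some }c\in\mathfrak a^2.
\end{equation}
Applying $\gamma_p$ to the relation gives $\sum a_i^p\gamma_p(f_i)\in\gamma_p(pb)+\mathfrak a^2$. If $p$ is odd, then $\gamma_p(pb)\in p^2P$, and we take $v_i=\gamma_p(f_i)$.

If $p=2$, then $\gamma_2(2b)=2b^2$. Choose a lift $\phi$ of Frobenius to $P/4$, and write $\phi(f_i)=f_i^2+2h_i$ with $h_i\in P$. Subtract the square of the relation from its image under $\phi$, and divide by $2$. This gives $b^2\equiv\sum a_i^2h_i$ modulo $\mathfrak a$. So $v_i=\gamma_2(f_i)-2h_i$ satisfies \eqref{eq:relation}.

For every $p$ we have $\gamma_n(v_i)\equiv\gamma_{pn}(f_i)$ modulo $pD$.

\emph{Step 3: a torsion element.} Write $c$ as a sum of $L$ products $gg'$ with $g,g'\in\mathfrak a$. We have
\[ \gamma_j(gg')=g^j\gamma_j(g')=j!\,\gamma_j(g)\gamma_j(g'). \]
Put $q=p^s$ and $J=Lp(s+1)$, with $s$ large enough that $J<q$. The displayed identities show that $\rho(\gamma_j(c))=0$ for $j\geq1$, and that $\gamma_{J+1}(c)\in pqD$. Write $a=a_0^p$, and for $n=q-1$ and $n=q$ define
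\[ G_n=\sum_{j=0}^Ja^{J-j}\gamma_j(-c)\gamma_{n-j}(v_0). \]
The rule $v\gamma_{n-1}(v)=n\gamma_n(v)$ gives
\[ (av_0-c)G_{q-1}=q\,aG_q+(J+1)\gamma_{J+1}(-c)\gamma_{q-J-1}(v_0), \]
and the last term lies in $pqD$. Now multiply the relation $(av_0-c)+\sum_{i\geq1}a_i^pv_i=0$ by $G_{q-1}\prod_{l=1}^r\gamma_{q-1}(v_l)$. We obtain $q\sigma=0$, where for some $\eta\in D$
\[ \sigma=aG_q\prod_{l=1}^r\gamma_{q-1}(v_l)+\sum_{i=1}^ra_i^pG_{q-1}\gamma_q(v_i)\prod_{\substack{1\leq l\leq r\\ l\neq i}}\gamma_{q-1}(v_l)+p\eta. \]

\emph{Step 4: visibility.} We have $\rho(G_n)=a^J\gamma_{pn}(\lambda(f_0))$. So only the first term of $\sigma$ reaches degree $pq$ in $\epsilon_0$, and $\rho_q(\sigma)=a^{J+1}\in O/\varpi^{pq}$. Since $J$ grows linearly in $s$ and $q$ grows exponentially, this is non-zero for large $s$.
\end{proof}

\section{Proper schemes}\label{sec:global}

We now pass from local to global cohomology.

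\subsection{Isolated singularities}\label{ss:isolated}
The following proposition gives the ``if'' assertions of Theorem \ref{thm:A}, together with the assertion about torsion.

\begin{proposition}\label{prop:infinite}
Let $x$ be an isolated singular point of a $k$-scheme $X$, which may have other singularities. Put $h=d_x$ if $x$ is lci, and $h=0$ otherwise. Then:
\begin{enumerate}
\item $H^i_\crys(X/k)$ is infinite dimensional for $h\leq i\leq N_x$.
\item $H^i_\crys(X/W)[p]$ is infinite dimensional for $h<i\leq N_x$.
\item If $x$ is not lci, then $H^0_\crys(X/W)[p]$ is infinite dimensional.
\end{enumerate}
\end{proposition}
\begin{proof}
Choose a chart $U$ such that $U^\circ=U-\{x\}$ is smooth. By Mayer--Vietoris for the cover $\{U,X-\{x\}\}$, any cohomology class on $U$ that vanishes on $U^\circ$ extends to $X$.

We start with (3). Take $\sigma$ from Lemma \ref{lem:torsion}, and let $G=\calD\sigma\subset D$. It lies in some $D_{\leq n}$ and is killed by a power of $p$. By (D3), the $p$-power torsion of $D$ is supported at $\frap$. So $G$ has finite length. The module $p^bD_{\leq n}$ is $p$-torsion-free for large $b$, so each $\nabla_j$ is nilpotent on $G$ by \eqref{eq:nilp}.

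Form the horizontal map $G\langle y\rangle\to\widehat D$ as in Proposition \ref{prop:visible}, and let $T$ be its image. Apply \eqref{eq:pcurv} to the finitely many non-zero modules $(p^aG/p^{a+1}G)\langle y\rangle$. This shows that $T$ is killed by a power of each $\nabla_j$. It is also killed by a power of $\frap$. By Lemma \ref{lem:boxes}, its image in some $\overline D_\ell$ is infinite dimensional. Thus $T$ has infinite length over an artinian local quotient of $W[\nabla_1,\dots,\nabla_N]$, and so its socle is infinite dimensional. The socle consists of $p$-torsion classes in $H^0_\crys(U/W)$ that vanish on $U^\circ$. This proves (3).

For (1) and (2) we use the third notion of smallness in Definition \ref{def:small}, with $R=P$. A small submodule of $\overline D_\ell$ is then finite dimensional. If $x$ is lci, put $M=\widehat D$. Otherwise let $M\to\widehat D$ be a two-term resolution by $p$-torsion-free $\calD$-modules. We claim that, for suitable coordinates, $\bq$ and $\ell$, the composite
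\[ H^h(\Kos_\bq(M/p))\xrightarrow{\ e_{h+1}\cdots e_N\ }H^N(\Kos_\bq(M/p))\to H^N(\Kos_\bq(D_0))\to\overline D_\ell \]
has infinite dimensional image. In the lci case this is Proposition \ref{prop:visible} for $\sigma=1$; localising at the maximal ideal $\frap$ does not change the image. In the other case, $T\subset H^0(\Kos_\bq(\widehat D))=H^0(\Kos_\bq(M))$ for large $\bq$, so the image contains that of $T$.

Proposition \ref{prop:criterion} therefore applies to both $D_0$ and $M/p$. So $H^j_\crys(U/k)$ is not small for $h\leq j\leq N$, and $\DR(M)$ is not $j$-liftable for $h\leq j<N$.

On the other hand, each $H^j_\crys(U^\circ/W_n)$ is small. Indeed, by the Cartier isomorphism it is built from finitely many subquotients of groups $H^a(U^\circ,\calF)$ with $\calF$ coherent on $U$. These are small because $H^*_x(\calF)$ is artinian. The restriction maps to $U^\circ$ are linear over $P^{(m)}$, since they are induced by the maps from $D_0$ and $\widehat D$ to their \v{C}ech complexes for the cover $\{z_l\neq0\}$.

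If $H^j_\crys(X/k)$ were finite dimensional, then so would be the kernel of $H^j_\crys(U/k)\to H^j_\crys(U^\circ/k)$. Then $H^j_\crys(U/k)$ would be small. This proves (1).

Suppose that $H^{j+1}_\crys(X/W)[p]$ is finite dimensional. The cokernel of $H^j_\crys(X/W)\to H^j(X,\calK\otimes^L_WW_n)$ is $H^{j+1}_\crys(X/W)[p^n]$, which then has finite length. Consider the restriction map
\[ H^j(\DR(M)/p^n)=H^j(U,\calK\otimes^L_WW_n)\longrightarrow H^j_\crys(U^\circ/W_n). \]
Its target is small. The classes in its kernel extend to $X$, so those in a submodule of finite colength lift to $H^j(\DR(M))$. Hence $\DR(M)$ is $j$-liftable. This proves (2).
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{thm:A}]
A quasi-coherent sheaf on $X$ that is coherent outside a finite set has a coherent subsheaf whose quotient has finite support. Its higher cohomology is therefore finite dimensional. By the hypercohomology spectral sequence, we get:
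\begin{itemize}
\item[$(*)$] Let $K'$ be a bounded complex whose cohomology sheaves are of this kind. If its $i$-th cohomology sheaf has finitely generated stalks, then $H^i(X,K')$ is finite dimensional.
\end{itemize}
Together with Theorem \ref{thm:B}, this finishes the proof of (1).

For (2), assume that no singular point satisfies the stated condition. Let $\Sigma$ be the set of lci singular points with $i\leq d_x$. Every other singular point has $N_x<i$.

For $x\in\Sigma$, choose a chart $U$ with $U-\{x\}$ smooth. Let $\Fil^nD$ be the ideal generated by the $\gamma_\alpha(f)$ with $|\alpha|\geq n$. The graded pieces of this filtration are finite free over the flat lift $P/(f)$. Let $\calT_x$ be the $p$-completed subcomplex of sheaves $\Fil^{N+1-\bullet}D\otimes\Omega_P^\bullet$ of the de Rham complex. By the filtered Poincar\'e lemma \cite[Theorem 7.2]{BO78}, its reduction modulo $p$ is quasi-isomorphic to $\Omega_X^{\geq N+1}=0$ on the smooth locus. So $\calT_x$ is acyclic away from $x$, and we extend it by zero to $X$. Put
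\[ \calC=\mathrm{Cone}\Big(\bigoplus_{x\in\Sigma}\calT_x\to\calK\Big),\qquad K'=\mathrm{Cone}\Big(\bigoplus_{x\in\Sigma}\calT_x/p\to K\Big). \]

Near $\Sigma$ the complex $K'$ is represented by coherent sheaves, so $H^i(X,K')$ is finite dimensional by $(*)$. The fibre of $\calC\otimes^L_Wk\to K'$ is supported at the non-lci points. At such a point $x$ it is $\DR(\widehat D[p])[1]$, which lies in degrees less than $N_x$. Thus $H^i(X,\calC\otimes^L_Wk)$ injects into $H^i(X,K')$. By the derived Nakayama lemma, $H^i(X,\calC)$ is finitely generated.

It remains to treat $H^i(X,\calT_x)$ for $x\in\Sigma$. Put $d=d_x$. Near $x$, the complex $\calC\otimes^L_Wk$ is represented by modules of depth $d$ in non-negative degrees. So $H^j_x(\calC)=0$ for $j<d$, and $H^i(X,\calT_x)$ injects into $H^i_x(\calK)$.

Present $X$ near $x$ by $r=n-d$ equations in affine $n$-space, with $x$ at the origin. By Lemma \ref{lem:dwork}, $\R\Gamma_x(\calK)$ is the Koszul cochain complex of the operators in Lemma \ref{lem:bernstein}, for the $n+r$ variables $(z,t)$, shifted by $[2r-(n+r)]=[-d]$. Hence $H^i_x(\calK)$ is zero for $i<d$ and finitely generated for $i=d$.
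\end{proof}

\subsection{Complete intersections in projective space}\label{ss:ci}
Here we apply Proposition \ref{prop:criterion} at a generic point of the critical locus of $w$.

\begin{proof}[Proof of Theorem \ref{thm:C}]
Lift the equations of $X$ to forms $f_1,\dots,f_r\in W[z_0,\dots,z_n]$ of degrees $a_1,\dots,a_r$. Apply Lemma \ref{lem:dwork} with $Y=\P^n_W$ and $L_i=\calO(a_i)$. Put $\nu=n+r=\dim V_k$, so that $d=\nu-2r$ and
\[ H^i_\crys(X/W_m)=H^{i+2r}_Y(V,\calG/p^m). \]
Let $Z\subset V_k-Y_k$ be the locus where $dw=0$. It is defined by $f=0$ and $\sum t_i\,df_i=0$. Its fibre over $x\in X$ is a vector space of dimension $N_x-d$ with the origin removed. Hence $e:=\dim Z=\delta-d$. In local coordinates we have $(\partial_j+\partial_jw)^p=(\partial_jw)^p$ modulo $p$, and these operators kill the cohomology of $\calG/p$. So away from $Y$, the cohomology of each $\calG/p^m$ is supported on $Z$.

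\emph{Step 1: duality.} Fix $m$, and let $S=W[T_{l,i}]$ be a polynomial ring. Define $\pi\colon V\to\Spec(S)$ by $T_{l,i}\mapsto(z_l^{a_i}t_i)^{p^m}$. The induced map $V\to Y\times\Spec(S)$ is finite, so $\pi$ is proper. The preimage of $\fram=(p,T)$ is $Y_k$ as a set. The other fibres in characteristic $p$ are finite.

Let $\calF$ be $\calG/p^b$ with $b\leq m$, or a single sheaf $\Omega^a_V/p$. Its differential is $S$-linear, so $G=\R\Gamma(V,\calF)$ has finitely generated cohomology over $S$. By local duality, $H^j_Y(V,\calF)=H^j_\fram(G)$ is the Matlis dual of
\[ B^j(\calF)=\Ext_S^{\dim S_\fram-j}(G,S)_\fram. \]
Let $\fraq\subsetneq\fram$ be a prime containing $p$, and put $s=\dim S/\fraq$. By local duality over $S_\fraq$, the Matlis dual of $B^j(\calF)_\fraq$ is
\begin{equation}\label{eq:duality}
H^{j-s}_\fraq(G_\fraq)=\bigoplus_{\pi(v)=\fraq}H^{j-s}_v(\calF_v),
\end{equation}
naturally in $\calF$.

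The terms of $\calF_v$ have depth $\nu-s$ and lie in non-negative degrees. So \eqref{eq:duality} vanishes for $j<\nu$, and $H^j_Y(V,\calF)$ has finite length for these $j$. The cohomology of $(\calG/p)_v$ lies in degrees at most $\nu$ and has support of dimension at most $e-s$. So for $\calF=\calG/p$, the group \eqref{eq:duality} also vanishes for $j>\nu+e$. Thus $H^i_\crys(X/k)$, and hence $H^i_\crys(X/W)$, is finitely generated for $i\notin[d,\delta]$.

\emph{Step 2: infiniteness.} Let $\xi$ be the generic point of an $e$-dimensional component of $Z$. Its closure is stable under scaling of $t$, so it meets $Y$. Hence $\fraq=\pi(\xi)$ is properly contained in $\fram$, and has $s=e$.

Let $M=R=\calO_{V,\xi}$, with the connection $d+dw$. Lemma \ref{lem:cocycles} applies to $M/p$ with $g=w$, $T=1$ and $h=\nu-e$. The target of \eqref{eq:product} is non-zero, as it surjects onto $\kappa(\xi)$. Apply Proposition \ref{prop:criterion}, with ``small'' meaning zero. It gives $H^a(\calG_\xi/p)\neq0$ for $\nu-e\leq a\leq\nu$. It also gives, for each $\nu-e\leq a<\nu$, integers $m\geq b$ such that $H^a(\calG_\xi/p^m)\to H^a(\calG_\xi/p^b)$ is not surjective.

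These cohomology groups are supported at $\xi$, so they are the summands $v=\xi$ of \eqref{eq:duality} for $j=a+e$. We conclude first that $H^i_\crys(X/k)$ is infinite dimensional for $d\leq i\leq\delta$. Second, for $d\leq i<\delta$ and $j=i+2r$, the kernel of $B^j(\calG/p^b)\to B^j(\calG/p^m)$ is non-zero at $\fraq$. So the cokernel of $H^i_\crys(X/W_m)\to H^i_\crys(X/W_b)$ has infinite length. This cokernel is a quotient of $H^{i+1}_\crys(X/W)[p^b]$. Hence $H^{i+1}_\crys(X/W)[p]$ is infinite dimensional.

\emph{Step 3: degree $d$.} Write $\Lambda(\calF)=\R\lim_m\R\Gamma_Y(V,\calF/p^m)$, and let $\calG^{\geq1}$ be the subcomplex of forms of positive degree. There is an exact sequence
\[ H^\nu(\Lambda(\calG^{\geq1}))\to H^d_\crys(X/W)\to H^\nu(\Lambda(\calO_V)). \]
By Step 1, $H^{\nu-a}_Y(V,\Omega^a_V/p)$ is finite dimensional for $a\geq1$. So the left term is finitely generated. Also by Step 1, the groups $H^{\nu-1}_Y(V,\calO_V/p^m)$ have finite length, so the right term is $\lim_mH^\nu_Y(V,\calO_V/p^m)$.

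The \v{C}ech description of $H^n(\P^n,-)$ identifies this limit with the weight zero part of the module $\widehat E$ of Lemma \ref{lem:bernstein} for the variables $(z,t)$. Here $z_l$ has weight $1$ and $t_i$ has weight $-a_i$. The image of $H^d_\crys(X/W)$ is killed by $d+dw$. Taking the coefficients of the $dz_l$ and $dt_i$ shows that it lies in the kernel considered in Lemma \ref{lem:bernstein}. So this image is finitely generated too.
\end{proof}

\subsection{Examples}\label{ss:examples}

\begin{example}
Let $X$ be a proper reduced singular curve with planar singularities. Then $H^2_\crys(X/W)[p]$ is infinite dimensional, and all the other groups $H^i_\crys(X/W)$ are finitely generated. For nodal curves, this decides the alternative left open in \cite[Example 3.5]{Bhatt}. By contrast, three concurrent non-coplanar lines in $\P^3$ have infinite dimensional $p$-torsion in each of the degrees $0,1,2,3$.
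\end{example}

\begin{example}
Let $X$ be the projective cone over the rational normal curve of degree $n\geq3$. This is a normal toric surface whose vertex is not lci and has embedding dimension $n+1$. So $H^i_\crys(X/W)[p]$ is infinite dimensional exactly for $0\leq i\leq n+1$.
\end{example}

\begin{remark}\label{rmk:ribbon}
The hypotheses on $X$ in Theorems \ref{thm:A} and \ref{thm:C} cannot simply be dropped. Let $p$ be odd, let $E$ be an elliptic curve, and let $Z=\Spec(k[z]/z^2)$. Let $\Z/2$ act on $E\times Z$ by translation by a point of order two and by $z\mapsto-z$. We have $d\gamma_n(z^2)=2\gamma_{n-1}(z^2)z\,dz$, so the invariant part of $H^*_\crys(Z/k)$ is $k$. Translations act trivially on $H^*_{\mathrm{dR}}(E)$. By the K\"unneth formula and \'etale descent, the quotient $X$ has $H^*_\crys(X/k)=H^*_{\mathrm{dR}}(E)$.
\end{remark}

Our results locate the torsion but say nothing about its exponent, which depends on more than $d_x$ and $N_x$. For instance, for $X=\Spec(k[z]/z^n)$, the part of $H^1_\crys(X/W)$ of weight $m>0$ is $W/n$ if $n$ divides $m$, and $W/m$ otherwise. The exponent is therefore bounded exactly when $n$ is a power of $p$.

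\begin{question}
For which proper schemes with isolated singularities is the torsion in $H^*_\crys(X/W)$ killed by a single power of $p$?
\end{question}

\end{document}
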